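\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\rBP}{\widetilde{\mathrm{BP}}{}}
\newcommand{\uBP}{\underline{\mathrm{BP}}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\D}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{A short proof of Kashiwabara's theorem on $\BP^*(QX)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How much of the cohomology of $QX=\Oi\Si X$ can be read off from that of $X$? For $p$-adic $K$-theory, Bousfield \cite{Bou} gave an answer in terms of free $\theta$-rings. For Brown--Peterson cohomology the answer is due to Kashiwabara, who treated even spheres in \cite{K98} and a large class of spaces in \cite{K01}: $\BP^*(QX)$ is the free unstable algebra on the stable module $\rBP^*(X)$. We give a short proof of this theorem, valid at all primes. We first recall its terms.

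\begin{definition}
$\BP^*(X)$ is \emph{Landweber-flat} if $(p,v_1,v_2,\dots)$ acts on it as a regular sequence. It is \emph{well-generated} if the Thom map $\BP^*(X)\hat\otimes_{\BP^*}\Fp\to H^*(X;\Fp)$ is injective.
\end{definition}

\begin{definition}[\cite{K01}]
Consider the stable modules of \cite{Boa} and the augmented unstable algebras of \cite{BJW}, filtered so that elements of degree $s$ have filtration at least $s$. Morphisms are continuous. An object is \emph{well-presented} if, as a topological stable module, it is the cokernel of a map of free modules. The well-presented objects form categories $\mathcal M'_{\BP}$ and $\mathcal K'_{0\BP}$. The \emph{destabilization} $\D:\mathcal M'_{\BP}\to\mathcal K'_{0\BP}$ is left adjoint to the augmentation ideal functor. By its construction, $\D\BP^*(F)=\BP^*(\Oi F)$ when $F$ is a finite-type wedge of positive suspensions of $\BP$.
\end{definition}

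Two filtrations of $\BP^*(Z)$ will occur. One is the skeletal filtration $\cF^s$. The other is $\cG^s\subset\cF^s$, the closed submodule generated by the elements of degree at least $s$. We call the topology defined by $\cG^s$ the \emph{presentation topology}; Lemma \ref{top} explains the name.

\begin{theorem}[{\cite[Th.~0.11]{K01}}]\label{flat}
Let $X$ be a connected space of finite type with $\BP^*(X)$ Landweber-flat. Then $\BP^*(QX)$ is Landweber-flat, and it is well-generated if $\BP^*(X)$ is.
\end{theorem}

The main theorem is the following.

\begin{theorem}[{\cite[Th.~0.12]{K01}}]\label{main}
Let $X$ be a connected space of finite type with $\BP^*(X)$ Landweber-flat and well-generated. Then the natural map
$$\D\rBP^*(X)\longrightarrow\BP^*(QX)$$
is an isomorphism in $\mathcal K'_{0\BP}$. More precisely:
\begin{enumerate}
\item[(i)] With their presentation topologies, $\rBP^*(X)$ and $\BP^*(QX)$ are well-presented and the map is an isomorphism.
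\item[(ii)] If $\rBP^*(X)$ is well-presented for the skeletal topology, then so is $\BP^*(QX)$, and the map is an isomorphism for the skeletal topologies.
\end{enumerate}
\end{theorem}

The reason for the two parts is this. In \cite{K01} only the skeletal topology is used, and Lemma 0.10 there asserts that well-generated implies well-presented, so that $\D$ can be applied. That implication can fail (Example \ref{example}). Part (ii) is the published statement in every case where its left side is defined, and part (i) gives the isomorphism in the remaining cases too.

We deduce Theorem \ref{main} from a concrete description.

\begin{theorem}[{cf.\ \cite[Th.~0.14]{K01}}]\label{pres}
Let $X$ be a connected space of finite type with $\BP^*(X)$ Landweber-flat. Let $F$ be a finite-type wedge of positive suspensions of $\BP$, and let $f:\Si X\to F$ be surjective in $\BP$-cohomology.
\begin{enumerate}
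\item[(i)] $K(n)_*(QX)\to K(n)_*(\Oi F)$ is injective. Its image is the Hopf kernel of $(\Oi g)_*$, for any map $g:F\to F^1$ with $gf\simeq0$ and $\operatorname{Im}g^*=\operatorname{Ker}f^*$.
\item[(ii)] $\BP^*(\Oi F)\to\BP^*(QX)$ is surjective. Its kernel is the closed ideal $J$ generated by the images of $\rBP^*(\uBP_e)$ under the maps $(\Oi g)^*$, where $g:F\to\Sigma^e\BP$, $e\ge1$, and $gf\simeq0$.
\end{enumerate}
\end{theorem}

The proof concerns one property of a spectrum $A$: that $K(n)_*(\Oi A)$ is detected by \emph{stable} maps from $A$ to wedges of suspensions of $\BP$. For $A=\Si X$ this holds because the iterated diagonals of $QX$ are triangular with respect to the Snaith splitting, with invertible norm maps on the diagonal. By the Leray--Hirsch argument the property passes to extensions, and so to the cofiber of $f$. For $\Si X$ it gives the generators in Theorem \ref{pres}, and for the cofiber it gives the relations.

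The proof in \cite{K01} computes the image of the Thom map by Dyer--Lashof operations. It then determines the algebra structure of several Morava $K$-theories by Hopf algebra structure theory and by bar and Eilenberg--Moore spectral sequences, and modifies these steps for $p=2$. None of this is needed here, nor is the case of spheres from \cite{K98}. The proof of Theorem \ref{main} does not compute the cohomology of any extended power. We use instead three general facts which do not concern $QX$: the vanishing of Tate spectra for $K(n)$, the $E_\infty$-structure of Morava $E$-theory, and the splitting of $\BP$ off a product of $E$-theories.

The closest earlier work is as follows. Kuhn \cite{Ku04,Ku06} split the Goodwillie tower of $\Si\Oi$ after periodic localization. He also showed that a homology isomorphism out of a suspension spectrum induces a monomorphism on infinite loop spaces. Our Proposition \ref{norm} is a form of his splitting, which we prove directly, and Corollary \ref{susp} is modelled on his monomorphism theorem. Barthel and Stapleton \cite{BS}, extending Hovey \cite{Ho}, introduced the passage from $E$-theory to $\BP$ that we use, and applied it, together with Rezk's work \cite{Re}, to extended powers. They leave open the relation of their description to $\D$. Lemma \ref{generate} is a variant of a generation theorem of Wilson \cite{W99}.

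Throughout, $p$ is any prime, $\BP$ is $p$-complete, $n\ge1$, and $\uBP_d=\Oi\Sigma^d\BP$. Spaces are pointed. A space or spectrum is \emph{of finite type at $p$} if it is bounded below and its mod $p$ homology is finite in each degree. We $p$-complete spectra when convenient. This changes neither $K(n)_*$ nor $\BP^*$ with its filtration, nor does it change $K(n)_*(\Oi A)$ for $0$-connected $A$.

Section 1 lists the results we quote. Section 2 passes from $K(n)$ to $\BP$, and Section 3 contains the norm argument. Theorem \ref{pres} is proved in Section 4 and Theorem \ref{main} in Section 5. The second assertion of Theorem \ref{flat}, which is not used elsewhere, is proved in the appendix.

\section{Preliminaries}

\begin{definition}
A map is a \emph{$K$-monomorphism} if it is injective on $K(n)_*$ for all $n$, and \emph{$\BP$-epic} if it is surjective on $\BP^*$. A set of classes in $\BP^*(Z)$ \emph{detects} $K(n)_*(Z)$ if every nonzero element has nonzero Kronecker pairing with one of them. We call $Z$ \emph{flat} if $\BP^*(Z)$ detects $K(n)_*(Z)$ for all $n$.
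\end{definition}

Thus $Z$ is flat when $\BP^*(Z)$ topologically generates each $K(n)^*(Z)$. A $\BP$-epic map with flat source is clearly a $K$-monomorphism.

\begin{theorem}[\cite{RWY,W99}]\label{RWY}
A space of finite type is flat if and only if its $\BP$-cohomology is Landweber-flat.
\end{theorem}

For Theorem \ref{main} this serves only to translate the hypothesis. The implication needed there follows from the surjectivity of $\BP^*(X)\to P(n)^*(X)$ and \cite[Prop.~1.9]{W99}.

A class $Z\to\Sigma^i\BP$ lies in $\cF^s$ if it vanishes on the $(s-1)$-skeleton, or equivalently if it lifts to the cover $\tau_{\ge s}\Sigma^i\BP$. If $Z$ is of finite type at $p$, then $\BP^i(Z)$ is the inverse limit of the finitely generated $\Z_p$-modules $\BP^i(Z)/\cF^s$. So it is also a profinite group, with the same closed $\Z_p$-submodules. By compactness, maps between such spectra carry closed submodules to closed submodules.

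Call a bounded below spectrum $W$ \emph{torsion-free} if $H_*(W;\Z)$ has no $p$-torsion. The Atiyah--Hirzebruch spectral sequence then collapses, and $\BP\wedge W$ is $p$-adically a wedge $\bigvee_i\Sigma^{d_i}\BP$ indexed by a basis of $H_*(W;\Fp)$. The projections are classes $w_i\in\BP^{d_i}(W)$ with the following standard properties.
\begin{enumerate}
\item[(a)] They detect $K(n)_*(W)$ for all $n$.
\item[(b)] If $W$ is of finite type at $p$, every class is uniquely a sum $\sum c_iw_i$ with $c_i\in\BP^*$, and it lies in $\cF^s$ exactly when $c_i=0$ for $d_i<s$. The K\"unneth formula holds for such spectra.
\item[(c)] In that case $(w_i):W\to\bigvee_i\Sigma^{d_i}\BP$ is $\BP$-epic. It is injective in mod $p$ homology, so its cofiber is torsion-free.
\end{enumerate}

\begin{theorem}[\cite{W73,RW}]\label{wilson}
For every $d$, the base component of $\uBP_d$ is torsion-free and of finite type at $p$.
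\end{theorem}

Every reduced class on a connected space factors through one of these components. Hence, by (a), the reduced $K(n)$-homology of a connected flat space is detected by classes of \emph{positive} degree.

Morava $E$-theory $E_n$ is Landweber exact and is an $E_\infty$-ring \cite{GH}. Its residue field spectrum $\kappa=E_n/\mathfrak m$ is a wedge of suspensions of $K(n)$. A map of $K(n)$-local $E_n$-modules is an equivalence if it becomes one after applying $\kappa\wedge_{E_n}-$; see \cite{HS}.

\begin{theorem}[{\cite[Cor.~3.4]{BS}}]\label{retract}
The spectrum $\BP$ is a retract of $\prod_{n\ge1}E_n$.
\end{theorem}

\begin{theorem}[\cite{GS}]\label{tate}
If a finite group $G$ acts on a spectrum $M$, the norm $K(n)\wedge M_{hG}\to(K(n)\wedge M)^{hG}$ is an equivalence.
\end{theorem}

The statement in \cite{GS} is that $K(n)^{tG}=0$, and the cofiber of the norm is a module over this ring. Recall from \cite[\S6.1.6]{Lu} that the norm of $M$ is induced by the $G\times G$-map $M\to\prod_GM\simeq\bigvee_GM\to M$, formed from the unit of coinduction and the counit of induction along the diagonal subgroup.

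Finally, write $D_sA=(A^{\wedge s})_{h\Sigma_s}$, and let $j:\Si X\to\Si_+X$ be the fiber of the augmentation $\Si_+X\to S^0$.

\begin{theorem}[{\cite{Sn}; in this form \cite[\S2]{Ku06}}]\label{snaith}
Let $X$ be connected and let $\mu:X^s\to QX$ be the sum map. The $\Sigma_s$-invariant maps $\Si_+\mu\circ j^{\wedge s}$ induce an equivalence $\bigvee_{s\ge0}D_s\Si X\simeq\Si_+QX$.
\end{theorem}

\section{From Morava $K$-theory to $\BP$-cohomology}

Put $\hat E_n(Z)=L_{K(n)}(E_n\wedge Z)$. A $K(n)$-local $E_n$-module is \emph{free} if it is the localization of a wedge of suspensions of $E_n$. A map $f$ is \emph{$E$-split} if $\hat E_n(f)$ has an $E_n$-linear retraction for all $n$.

\begin{lemma}\label{split}\leavevmode
\begin{enumerate}
\item[(i)] A $K$-monomorphism $f:Z\to W$ with $W$ torsion-free is $E$-split, and $\hat E_n$ of its cofiber is free.
\item[(ii)] $E$-split maps are $K$-monomorphisms and are $\BP$-epic. They are preserved by smash products and extended powers.
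\item[(iii)] A connected space $U$ is flat if every $\hat E_n(U)$ is a retract of a free module.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E_n$.

(i) Extend a basis of $\kappa_*(Z)$ to a basis of $\kappa_*(W)$. The Atiyah--Hirzebruch spectral sequence for $E_*(W)$ collapses, so this basis lifts to $E_*(W)$. The lifts give an equivalence $\hat E(W)\simeq M\vee M'$, with $M$ free on the first basis and $M'$ free on the added elements. The composite $\hat E(Z)\to M$ is an equivalence modulo $\mathfrak m$, hence an equivalence. This provides the retraction and identifies the cofiber with $M'$.

(ii) An $E$-split map is injective on $\kappa_*$ and surjective on $E^*$. By Theorem \ref{retract}, $\BP^*(-)$ is a natural retract of $\prod_nE_n^*(-)$, so the map is $\BP$-epic. The functor $\hat E$ is symmetric monoidal and preserves colimits. So it carries smash products and extended powers to the same constructions on $K(n)$-local $E$-modules, where they can be applied to the retractions.

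(iii) By hypothesis, each nonzero element of $\widetilde{K(n)}_*(U)$ has nonzero image under a map from $U$ to the base component of some $\Oi\Sigma^iE$. By (a) it suffices to show that this component is torsion-free. A $p$-torsion homology class in it comes from a $p$-torsion class of a finite connected complex $T$. Since $E^*(T)=E^*\otimes_{\BP^*}\BP^*(T)$, the map from $T$ factors through a finite product of spaces $\uBP_d$. The class therefore vanishes, by Theorem \ref{wilson}.
\end{proof}

\begin{lemma}\label{generate}
Let $Z$ be a spectrum of finite type at $p$, and let $L\subset\BP^*(Z)$ be a closed submodule invariant under stable operations. Suppose that the elements of $L$ of positive degree detect $K(n)_*(Z)$ for all $n$. Then $L=\BP^*(Z)$, and there is a $K$-monomorphism from $Z$ to a wedge of positive suspensions of $\BP$.
\end{lemma}

\begin{proof}
For each pair $1\le e\le s$, choose finitely many elements of $L^e\cap\cF^s$ which generate it over $\Z_p$ modulo $\cF^{s+1}$. List all these elements as $g_k$, with associated pairs $(e_k,s_k)$. Only finitely many $s_k$ lie below any bound, so we obtain a map
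$$g:Z\to\prod_k\tau_{\ge s_k}\Sigma^{e_k}\BP\simeq\bigvee_k\tau_{\ge s_k}\Sigma^{e_k}\BP\to\bigvee_k\Sigma^{e_k}\BP .$$
The image of $g^*$ consists of the convergent sums $\sum\theta_k(g_k)$, where the $\theta_k$ are stable operations. It is contained in $L$, and by successive approximation it contains $L^e$ for every $e\ge1$. The second fact makes $g$ a $K$-monomorphism. So $g$ is $\BP$-epic by Lemma \ref{split}, and the first fact gives $L=\BP^*(Z)$.
\end{proof}

\section{Extended powers and the norm}

For a spectrum $A$, the diagonal of $\Oi A$ and the counit $\Si_+\Oi A\to A$ give a map
$$\delta_r:\Si_+\Oi A\to(\Si_+\Oi A)^{\wedge r}\to A^{\wedge r}.$$
It is $\Sigma_r$-equivariant for the trivial action on the source. Inverting the norm by Theorem \ref{tate}, we obtain homomorphisms
$$\gamma_r:K(n)_*(\Oi A)\to\pi_*(K(n)\wedge A^{\wedge r})^{h\Sigma_r}\cong K(n)_*(D_rA),\qquad r\ge0,$$
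which are natural for all maps of spectra.

\begin{proposition}\label{norm}
If $X$ is a connected space, no nonzero element of $K(n)_*(QX)$ is annihilated by all the $\gamma_r$.
\end{proposition}

\begin{proof}
Put $A=\Si X$. By Theorem \ref{snaith}, $K(n)_*(QX)=\bigoplus_sK(n)_*(D_sA)$. We show that $\gamma_r$ is zero on the summands with $s>r$ and is the identity on the summand with $s=r$. Then $\gamma_r(z)\neq0$ whenever the lowest nonzero component of $z$ has index $r$.

The composite of $\Si_+\mu$ with the counit is the sum of the $s$ projections. That is, it is the $\Sigma_s$-map $\Si_+X^s\to\prod_sA\simeq\bigvee_sA\to A$. Since $\mu$ commutes with diagonals, the restriction of $\delta_r$ to $D_sA$ is induced by the $\Sigma_s\times\Sigma_r$-map
$$A^{\wedge s}\xrightarrow{\,j^{\wedge s}\,}\Si_+X^s\longrightarrow\Big(\bigvee_sA\Big)^{\wedge r}=\bigvee_{\phi}A^{\wedge r}\xrightarrow{\ \mathrm{fold}\ }A^{\wedge r}.$$
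Here $\phi$ runs over the functions $\{1,\dots,r\}\to\{1,\dots,s\}$, and the $\phi$-component of the middle map is induced by
$$(x_1,\dots,x_s)\mapsto x_{\phi(1)}\wedge\dots\wedge x_{\phi(r)}.$$
The wedge over an orbit of functions is coinduced from the stabilizer of any one $\phi$ in it. So an equivariant map into that wedge is determined by its $\phi$-component, regarded as a map equivariant for the stabilizer.

Suppose that the image $I$ of $\phi$ is a proper subset. The stabilizer preserves $I$, and the $\phi$-component factors equivariantly through
$$A^{\wedge s}\to\Si_+X^s\to\Si_+X^I.$$
This composite is the smash product of $j^{\wedge I}$ with a positive smash power of the null map $A\to\Si_+X\to S^0$. It therefore factors equivariantly through the zero spectrum. Hence only surjective $\phi$ contribute.

If $s>r$ there are none. If $s=r$ they form one orbit. The stabilizer of the identity function is the diagonal $\Sigma_r$, and its component is the identity of $A^{\wedge r}$. What remains is
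$$A^{\wedge r}\to\prod_{\Sigma_r}A^{\wedge r}\simeq\bigvee_{\Sigma_r}A^{\wedge r}\to A^{\wedge r},$$
the map which defines the norm.
\end{proof}

\begin{definition}
A \emph{test map} is a map from a spectrum to a finite wedge of positive suspensions of $\BP$. A $0$-connected spectrum $A$ is \emph{detectable} if, for every $n$ and every nonzero $z\in K(n)_*(\Oi A)$, there is a test map $g$ on $A$ with $(\Oi g)_*z\ne0$.
\end{definition}

Test maps extend along $\BP$-epic maps. Consequently:
\begin{equation}\label{mono}
\text{if $A$ is detectable and $f:A\to B$ is $\BP$-epic, $\Oi f$ is a $K$-monomorphism.}
\end{equation}

\begin{corollary}\label{susp}
If $X$ is a connected flat space of finite type at $p$, then $\Si X$ is detectable.
\end{corollary}

\begin{proof}
Lemma \ref{generate}, with $L=\rBP^*(X)$, gives a $K$-monomorphism $g:\Si X\to W$, where $W$ is a wedge of positive suspensions of $\BP$. By Lemma \ref{split}, each $D_rg$ is a $K$-monomorphism. Given $z\neq0$ in $K(n)_*(QX)$, choose $r$ with $\gamma_rz\ne0$. Then
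$$\gamma_r(\Oi g)_*z=(D_rg)_*\gamma_rz\ne0,$$
so $(\Oi g)_*z\ne0$. This class comes from a finite subwedge of $W$. Composing $g$ with the projection onto that subwedge gives the required test map.
\end{proof}

By Theorem \ref{wilson} and (a), it follows that $QX$ is flat. With Theorem \ref{RWY}, this proves the first assertion of Theorem \ref{flat}.

\section{Presentations of $K(n)_*(QX)$ and $\BP^*(QX)$}

In this section $K=K(n)$, and tensor products are over the graded field $K_*$. We use the Leray--Hirsch argument in the following form.

\begin{lemma}\label{LH}
Let $P\xrightarrow{i}T\xrightarrow{q}B$ be a fibration with $B$ connected. Let $\rho:K_*(T)\to V$ be a linear map such that $\rho i_*$ is injective. Then
$$(\rho\otimes q_*)\Delta_*:K_*(T)\to V\otimes K_*(B)$$
is injective. Moreover, $i_*K_*(P)$ is the kernel of the map $K_*(T)\to K_*(T)\otimes\widetilde K_*(B)$ induced by $(1,q)$.
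\end{lemma}

\begin{proof}
After composing $\rho$ with a linear retraction, we may assume that $V=K_*(P)$ and $\rho i_*=1$. The same formula then defines a map $K_*(T|_{B'})\to K_*(P)\otimes K_*(B')$ of homology theories on spaces $B'$ over $B$. It is an isomorphism for every point of $B$, since $B$ is connected. By induction on cells it is an isomorphism for $B'=B$. It carries $i_*K_*(P)$ onto $K_*(P)\otimes1$, and both assertions follow.
\end{proof}

\begin{proposition}\label{ext}\leavevmode
\begin{enumerate}
\item[(i)] Let $A\to B\xrightarrow{q}C$ be a cofiber sequence of $0$-connected spectra whose first map is $\BP$-epic. If $A$ and $C$ are detectable, so is $B$.
\item[(ii)] Every $0$-connected torsion-free spectrum $W$ of finite type at $p$ is detectable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\rho:K_*(\Oi B)\to\prod_gK_*(\Oi F_g)$ be given by all test maps $g:B\to F_g$. It is injective on $K_*(\Oi A)$, because test maps on $A$ extend to $B$. By Lemma \ref{LH}, a nonzero $z\in K_*(\Oi B)$ has nonzero image in $K_*(\Oi F_g)\otimes K_*(\Oi C)$ for some $g$. As $C$ is detectable, it then has nonzero image in $K_*(\Oi F_g)\otimes K_*(\Oi F_h)$ for some test map $h:C\to F_h$. Thus the test map $(g,hq)$ detects $z$.

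(ii) Give the $p$-completion of $W$ a minimal cell structure. Since $W$ is torsion-free, the inclusions of skeleta $W^{k-1}\to W^k\to W$ are $\BP$-epic. Each $W^k/W^{k-1}$ is a finite wedge of completed $k$-spheres with $k\ge1$, and is detectable by Corollary \ref{susp}. By (i), every $W^k$ is detectable. Finally, each element of $K_*(\Oi W)$ comes from some $W^k$, and test maps on $W^k$ extend to $W$.
\end{proof}

From now on $X$ and $f:\Si X\to F$ are as in Theorem \ref{pres}. We write $q:F\to C_f$ for the cofiber of $f$, and $Y=\Oi F$. By Theorem \ref{wilson}, $Y$ is torsion-free and of finite type at $p$.

\begin{proposition}\label{cofiber}
The spectrum $C_f$ is detectable.
\end{proposition}

\begin{proof}
The adjoint $X\to Y$ of $f$ is $\BP$-epic, hence a $K$-monomorphism. Its cofiber $U$ is a flat space by Lemma \ref{split}(i) and (iii). So $\Si U$ is detectable by Corollary \ref{susp}.

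By (c), choose a $\BP$-epic map $\Si Y\to F'$ with torsion-free cofiber $W$, where $F'$ is a finite-type wedge of positive suspensions of $\BP$. Let $f':\Si X\to F'$ be its restriction. There is a cofiber sequence
$$\Si U\to C_{f'}\to W.$$
In cohomology its first map is the surjection
$$\operatorname{Ker}\big(\BP^*(F')\to\rBP^*(X)\big)\to\operatorname{Ker}\big(\rBP^*(Y)\to\rBP^*(X)\big).$$
Hence $C_{f'}$ is detectable by Proposition \ref{ext}.

Each of $f$ and $f'$ factors through the other, since both are $\BP$-epic and their targets are products of suspensions of $\BP$. The cofiber of $(f,f')$ is therefore equivalent both to $C_f\vee F'$ and to $F\vee C_{f'}$. The latter is detectable by Proposition \ref{ext}, and so is its retract $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
By Corollary \ref{susp} and \eqref{mono}, $QX\to Y$ is a $K$-monomorphism. Lemma \ref{LH}, applied to $QX\to Y\to\Oi C_f$ with $\rho=1$, gives an exact sequence
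\begin{equation}\label{exact}
0\to K_*(QX)\to K_*(Y)\to K_*(Y)\otimes\widetilde K_*(\Oi C_f).
\end{equation}
A map $g$ as in (i) factors through a $\BP$-epic map $C_f\to F^1$. By Proposition \ref{cofiber} and \eqref{mono}, the sequence stays exact when $C_f$ is replaced by $F^1$. This is (i).

For (ii), the map $QX\to Y$ is $\BP$-epic by Lemma \ref{split}, and its kernel contains $J$. Let $Z$ be its cofiber. For a test map $h:C_f\to F_h$, the formula $y\mapsto y\wedge\Oi(hq)(y)$ is trivial on the fiber $QX$, so it defines a map
$$\phi_h:Z\to Y_+\wedge\Oi F_h.$$
By \eqref{exact} and Proposition \ref{cofiber}, the $\phi_h$ are jointly injective on $\widetilde K_*(Z)=K_*(Y)/K_*(QX)$, for every $n$. Let $L\subset\rBP^*(Z)$ be the closure of the sum of the images of the $\phi_h^*$. It is invariant under stable operations. The targets of the $\phi_h$ are connected and torsion-free, so by (a) the elements of $L$ of positive degree detect $\widetilde K_*(Z)$. Lemma \ref{generate} gives $L=\rBP^*(Z)$.

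By the K\"unneth formula for $Y\times\Oi F_h$, the image of $L$ in $\BP^*(Y)$ lies in $J$. But the image of $\rBP^*(Z)$ is the kernel of $\BP^*(Y)\to\BP^*(QX)$. This proves (ii).
\end{proof}

\section{The destabilization functor and the skeletal topology}

It remains to express Theorem \ref{pres} as a universal property and to compare the topologies.

\begin{lemma}\label{top}
Let $Z$ be a connected space of finite type. Suppose that $\Si Z$ has a $\BP$-epic map to a torsion-free spectrum $W$ of finite type at $p$.
\begin{enumerate}
\item[(i)] $\cG^s\rBP^*(Z)$ is the image of $\cF^s\BP^*(W)$, and $\rBP^*(Z)$ is well-presented for the presentation topology.
\item[(ii)] It is well-presented for the skeletal topology if and only if the two topologies agree.
\item[(iii)] They agree if and only if $\cF^s/\cG^s$ is a torsion group for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $W$ we have $\cF^s=\cG^s$ by (b). The image of this submodule is closed, lies in $\cG^s$, and contains all elements of degree at least $s$. So it equals $\cG^s$. By (c) we may take $\BP^*(W)$ to be free. Then $\rBP^*(Z)$ is the topological quotient of a free module by a closed submodule, and that submodule is the image of the free module on its elements.

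(ii) In a free module $\cF^s=\cG^s$. So $\cG^s$ is open in every topological quotient of a free module. Since always $\cG^s\subset\cF^s$, this proves one implication. The other follows from (i).

(iii) Suppose that $\cF^t\subset\cG^s$, and fix a degree $i$. Let $\psi$ be the stable Adams operation which acts on $\pi_{2m}\BP$ by $(1+p)^m$. It acts on $\cF^k\BP^i/\cF^{k+1}$ by $(1+p)^{(k-i)/2}$; this group vanishes unless $k-i$ is even and nonnegative. By (i), $\cF^s/\cG^s$ is a subquotient of $\BP^i(W)/\cF^s$, where only $k<s$ occur. It is also a quotient of $\cF^s/\cF^t$, where only $k\ge s$ occur. So it is annihilated by two polynomials in $\psi$ without a common root, and is torsion.

Conversely, suppose that $\cF^s/\cG^s$ is torsion. By (i) it is then finite in each degree. The images of the $\cF^t$ in it decrease and have zero intersection, since $\cG^s$ is closed. So for large $t$ we have $\cF^t\subset\cG^s$ in degrees $0,\dots,s-1$, and hence in all nonnegative degrees. Quillen's theorem \cite{Q} says that the $\BP$-cohomology of a finite complex is generated in nonnegative degrees. By compactness it holds topologically for complexes of finite type. Applied to $Z/\mathrm{sk}_{t-1}Z$, it shows that $\cF^t$ is topologically generated in nonnegative degrees. Thus $\cF^t\subset\cG^s$.
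\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\BP^*(X)$ is well-generated, $\rBP^*(X)\hat\otimes\Fp$ lies in positive degrees and is finite in each degree. By the topological Nakayama lemma, lifts of a basis define a map $f$ as in Theorem \ref{pres}. This is our only use of that hypothesis. Put $N=\operatorname{Ker}f^*$.

(i) By Theorem \ref{pres} and Lemma \ref{top}(i),
$$\rBP^*(X)=\BP^*(F)/N\qquad\text{and}\qquad\BP^*(QX)=\BP^*(Y)/J.$$
Both are well-presented, and their presentation topologies are the quotient topologies.

Let $R$ be an object of $\mathcal K'_{0\BP}$. Since $\BP^*(Y)=\D\BP^*(F)$, morphisms $\alpha:\BP^*(Y)\to R$ correspond by restriction to morphisms $\beta$ from $\BP^*(F)$ to the augmentation ideal of $R$. If $\alpha$ kills $J$, then $\beta$ kills $N$, because $N$ maps to zero in $\BP^*(QX)$. Conversely, suppose that $\beta$ kills $N$, and let $g\in N$ have degree $e\ge1$. Then $\alpha\circ(\Oi g)^*$ is adjoint to $\beta g^*=0$, so it kills $\rBP^*(\uBP_e)$. Hence $\alpha$ kills $J$. Thus $\BP^*(QX)$ has the universal property of $\D\rBP^*(X)$.

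(ii) By Lemma \ref{top}, the groups $\cF^s/\cG^s$ are torsion for $X$, and it suffices to prove the same for $QX$. Write $H_\Q^*(-)=H^*(-;\Z_p)\otimes\Q$. The Chern--Dold character gives a natural multiplicative injection
$$\mathrm{ch}:(\BP^*(-)/\cF^s)\otimes\Q\to H_\Q^{<s}(-)\otimes_{\Z_p}\BP^*,$$
which is bijective for the torsion-free objects $F$ and $Y$. The algebras $H^*_\Q(Y)$ and $H^*_\Q(QX)$ are free graded commutative on $H_\Q^*(F)$ and $\widetilde H_\Q^*(X)$. So the kernel of $H^*_\Q(Y)\to H^*_\Q(QX)$ is the ideal generated by $\operatorname{Ker}H_\Q^*(f)$.

An element of $\operatorname{Ker}H_\Q^{<s}(f)$ is a rational multiple of $\mathrm{ch}(u)$ for some $u\in\BP^*(F)$ with $f^*u\in\cF^s$. After multiplying $u$ by a power of $p$, we have $f^*u\in\cG^s=f^*(\cF^s)$. After changing $u$ by an element of $\cF^s$, we have $u\in N$.

Now let $y\in\cF^s\BP^*(QX)$, and lift it to $w\in\BP^*(Y)$. Then $\mathrm{ch}(w)$ vanishes on $QX$, so it lies in the ideal generated by $\mathrm{ch}(N)$. Hence $p^kw\in J+\cF^s$ for some $k$, and $p^ky\in\cG^s$.
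\end{proof}

The following example is not used in the proofs. It shows that the condition in Theorem \ref{main}(ii) is not automatic.

\begin{example}\label{example}
Let $p$ be odd and let $Z$ be the fiber of the map $S^5\to K(\Z,5)$ of degree $p$. It fibers over $S^5$ with fiber $P=K(\Z,4)$. By \cite{RWY,Ta,W99}, $\BP^*(P)$ is even and Landweber-flat, satisfies the K\"unneth formula, and is topologically generated as an algebra by lifts of the algebraically independent classes $Q_sQ_t\iota_4$, $0<s<t$. In particular it is well-generated, and its reduced part is generated in degrees above $4$.

The clutching map $S^4\to P$ has degree $p$, so it is zero in both reduced $\BP$-cohomology and reduced mod $p$ cohomology. Both Wang sequences are therefore short exact. Splitting by parity gives
$$\BP^*(Z)\cong\BP^*(P)\oplus x\,\BP^*(P),\qquad|x|=5,$$
which is Landweber-flat and well-generated. The augmentation of the second summand shows that $x$ has infinite order modulo $\cG^6$. But $Z$ is rationally trivial, so every $\rBP^5(Z)/\cF^t$ is finite. Thus $\cG^6$ is not open, and $\rBP^*(Z)$ is not well-presented for the skeletal topology.
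\end{example}

\section*{Appendix. The Thom map for $QX$}

We prove the second assertion of Theorem \ref{flat}. Put $\Phi Z=(Z^{\wedge p})_{hC_p}$. By transfer to a Sylow subgroup, each summand in Theorem \ref{snaith} is $p$-locally a retract of a smash product of spaces $\Phi\cdots\Phi X$. Being well-generated passes to retracts and to finite-type wedges. So it suffices to show that the class of connected, flat spaces of finite type with well-generated cohomology is closed under $\Phi$ and under smash products. We treat $\Phi$; for smash products the same argument applies in two variables. Here $\MU$ and its modules are $p$-completed. Since $\MU^*(-)=\MU^*\hat\otimes_{\BP^*}\BP^*(-)$ in finite type, surjectivity and well-generatedness can be tested with $\MU$.

First let $S$ be a finite-type wedge of spheres. Then $\Phi S$ is a wedge of spheres and of Thom spectra over $BC_p$. By the Thom isomorphism, each of the latter becomes a suspension of $(BC_p)_+$ or of $BC_p$ after smashing with $\MU$. From the formula $h^*(BC_p)=h^*[[a]]/[p](a)$ for $h=\MU$ and $h=E_n$, we see that $\MU^*(\Phi S)$ is well-generated and that $\hat E_n(\Phi S)$ is free.

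Now let $Z$ be in the class above. Choose generators $z_i\in\rBP^{d_i}(Z)$ which are linearly independent in mod $p$ cohomology. They define a $K$-monomorphism $f:\Si Z\to F=\bigvee\Sigma^{d_i}\BP$, so $\Phi f$ is $E$-split by Lemma \ref{split}. Since $\hat E_n(F)\simeq\hat E_n(S')$ for a wedge of spheres $S'$, the module $\hat E_n(\Phi Z)$ is a retract of the free module $\hat E_n(\Phi S')$. Hence $\Phi Z$ is flat.

Put $S=\bigvee S^{d_i}$. The $z_i$ also define a module map $u:\MU\wedge Z\to\MU\wedge S$, which is surjective in $\MU$-cohomology. As $\MU\wedge F$ is a product of suspensions of $\MU$, the map $\MU\wedge f$ factors through $u$. Forming extended powers in $\MU$-modules, we find that $\MU\wedge\Phi f$ factors through
$$\Phi u:\MU\wedge\Phi Z\to\MU\wedge\Phi S.$$
Since $\Phi f$ is $\BP$-epic, $\Phi u$ is surjective in $\MU$-cohomology. After base change to $H\Fp$, the map $u$ has a section, by the independence of the $z_i$. So $\Phi u$ has a section there too, and is injective in mod $p$ cohomology. The injectivity of the Thom map for $\Phi S$ now implies its injectivity for $\Phi Z$.\qed

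\end{document}
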